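\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\xh}{\hat x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\crad}{c_{\mathrm{rad}}}
\newcommand{\CK}{C_{\mathrm K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\shortpart}[1]{\bigskip\bigskip\noindent{\Large\bfseries #1}\par}

\title{A short proof of harmonic, radial, and shell stability\\ for the weighted Einstein constraints}
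\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Floch and LeFloch reduced the optimal decay of solutions to Einstein's constraints glued across a cone to six conditions on an angular weight: harmonic, radial, and shell stability of a Hamiltonian operator and of a momentum operator. They then derived these conditions from weighted functional inequalities. We give a short proof of the latter theorem. Each kernel element is written as an explicit field plus a corrector, which is estimated by testing its equation against linear functions or rotations. The proof also weakens a hypothesis. Hamiltonian shell stability holds as soon as the weighted Poincar\'e constant is small, with no condition on the diameter of the domain or on a second-order Poincar\'e constant. In dimension three, one term of the momentum shell condition was printed with the wrong sign. We show that the sign must be reversed, and we prove the corrected statement.
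\end{abstract}

\section{Introduction}

\subsection{Objective}

The variational method of Carlotto and Schoen~\cite{CS} glues solutions of Einstein's constraints across a cone. It leads to a fourth-order scalar operator and a second-order vector operator, which depend on an angular weight $\lambda$ and a radial exponent~$p$. Le Floch and LeFloch~\cite{LL1} proved that the glued solution has optimal decay when both operators satisfy three conditions, called \emph{harmonic, radial, and shell stability}. In \cite[Theorem~2.4]{LL2} they gave sufficient criteria for all six conditions. We know of no other proof of that theorem, and our purpose is to give a much shorter one.

We keep the definitions and the functionals of~\cite{LL1,LL2}, but use none of their estimates. Apart from textbook facts, the only external input is the weighted Korn inequality of L\'opez-Garc\'ia~\cite{LG}. Inequalities of this type are also an input in~\cite{LL2}, where they appear without proof as Propositions~4.2, 7.2, and~7.3.

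One correction is needed. For $n=3$ the momentum shell condition contains a Korn loss term. With the sign printed in \cite[Definition~7.1]{LL2}, the condition fails on every domain with boundary when $p$ is close to~$n-2$ (Appendix~\ref{app:sign}). We prove it with the opposite sign, which is the one that yields coercivity after radial integration. All other assertions of the theorem are proved as stated there, or in a stronger form.

\subsection{The operators on the weighted sphere}

Let $n\ge3$, $r=|x|$, $\xh=x/r$, and $\vartheta=r\partial_r$. The symbols $g,\nabla,\Delta,\dv$ refer to the unit sphere $\Sph^{n-1}$, while $\partial$ is the Euclidean gradient.

\begin{definition}
A \emph{localization function} is a function $\lambda\ge0$ on $\Sph^{n-1}$ such that the set $\Lambda=\{\lambda>0\}=\operatorname{int}\operatorname{supp}\lambda$ is connected and has smooth (possibly empty) boundary, $\lambda$ is smooth on $\overline\Lambda$, and $\nabla\lambda\ne0$ on $\partial\Lambda$.
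\end{definition}

Fix an integer $P\ge2$, and let $\la f\ra$ be the average of $f$ over $\Lambda$ for the measure $\lambda^{2P}d\xh$. Fix also $p\in(p_n^\flat,n-2)$, where $p_n^\flat=\frac{(n-1)(n-3)}{2(n-2)}$, and set
\begin{gather*}
m=n-1,\qquad N=n-2,\qquad L=N+1/m,\qquad a=2(N-p),\\
b=2+(N-1)(N-a),\qquad \kappa=N^2+1-Na,\qquad c=a\kappa,\qquad d=\frac{mab}{N^2+1}.
\end{gather*}
The range of $p$ means that $0<a<N+1/N$. Hence $0<\kappa<n^2$, $1<b<n^2$, and $1<L<n$. Expanding both sides, one finds
\begin{equation}\label{eq:constants}
N^2=m(L-1),\qquad (N^2+1)\kappa=m(Lb-1-a).
\end{equation}

The \emph{Hamiltonian operator} on $\Lambda$ is defined by the bilinear form
\[
A(u,\mu)=E(u,\mu)-c\la u\Delta\mu\ra,\qquad
E(u,\mu)=\la N\Delta u\,\Delta\mu+\nabla^2u\cdot\nabla^2\mu+2(1+a)\nabla u\cdot\nabla\mu\ra .
\]
We split a field $\xi\colon\Lambda\to\RR^n$ as $\xi=\xi^\perp\xh+\xi^\parallel$, with $\xi^\parallel$ tangent to the sphere, and put
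\[
S\xi=\Sym\nabla\xi^\parallel+\xi^\perp g,\qquad Y\xi=\nabla\xi^\perp-\xi^\parallel,\qquad
q(\xi,\eta)=-\la\xi^\parallel\cdot Y\eta\ra .
\]
The \emph{momentum operator} on $\Lambda$ is defined by the bilinear form
\[
B(\xi,\eta)=B_0(\xi,\eta)+\tfrac a2\,q(\xi,\eta),\qquad
B_0(\xi,\eta)=\la S\xi\cdot S\eta+\tfrac12Y\xi\cdot Y\eta\ra .
\]
These are the weak forms of the two spherical operators of \cite[Section~1.2]{LL2}, with the test function in the second slot.

\subsection{Outline of the results}

\begin{itemize}
\item Section~\ref{sec:def} contains the harmonic and radial conditions and the main theorem.
\item Section~\ref{sec:H} treats the Hamiltonian kernel. Its generator is compared in energy with an explicit linear function. This makes the second-order Poincar\'e inequality of~\cite{LL2} and its small-domain analysis unnecessary.
\item Section~\ref{sec:M} treats the momentum kernel. A single family of linear functionals $F_e$ encodes the structure matrix and, later, the fluctuation operator. It replaces the matrix inequalities and the fluctuation estimates of \cite[Sections~4 and~7]{LL2}.
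\item Section~\ref{sec:Hshell} proves Hamiltonian shell stability. The dissipation is computed from a product rule and bounded below by three uses of Young's inequality.
\item Section~\ref{sec:Mshell} proves momentum shell stability, in all dimensions at once.
\end{itemize}

\subsection{Relation to general relativity and to earlier work}

Conical gluing builds on the work of Corvino~\cite{Co}, Corvino and Schoen~\cite{CoS}, and Chru\'sciel and Delay~\cite{CD}. The construction in~\cite{CS} falls short of the harmonic decay rate $r^{2-n}$. That rate has been reached by characteristic gluing~\cite{ACR}, by solution operators with prescribed support~\cite{MT}, and, within the variational method, in~\cite{LL1}. The stability theorem supplies the hypotheses of~\cite{LL1}, and it is applied in~\cite{LL3}.

Several ideas below come from~\cite{LL2}: the energy identity for kernel elements, the expression of $B_0$ as a sum of squares, the use of linear functions and rotations as test fields, and the approximation of a tangent field by a conformal Killing field. The multiplier proof of Hardy's inequality is classical, and thickening a hypersurface to obtain a Korn inequality is a familiar device in elasticity. Appendix~\ref{app:sign} adapts Dain's observation~\cite{Dain} that the conformal Korn inequality fails on planar domains.

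\subsection{Notation}

We write $\|f\|^2=\la|f|^2\ra$, $\|f\|_{H^j}^2=\sum_{i\le j}\|\nabla^if\|^2$, and $\tilde f=f-\la f\ra$. Functions smooth on $\overline\Lambda$ are dense in the weighted spaces $H^j$ \cite[Section~7]{Ku}. For vector fields, $\|\xi\|_{H^1}^2=\|\xi^\perp\|_{H^1}^2+\|\xi^\parallel\|_{H^1}^2$. The \emph{Poincar\'e constant} $C_\lambda$ is the best constant in $\|\tilde f\|\le C_\lambda\|\nabla f\|$. Constants implied by $\lesssim$ and $\simeq$ depend only on~$n$. Those implied by $\lesssim_\lambda$ and $\simeq_\lambda$ may also depend on $\lambda,P,p$. For a function on the cone over $\Lambda$, averages and norms are taken at fixed~$r$.

\shortpart{Part I. The kernels on the sphere}

\section{Definitions and main statement}\label{sec:def}

\subsection{Hamiltonian conditions}

Let $\ker A$ be the set of $\nu\in H^2$ with $A(\nu,\cdot)=0$. To such a function we associate
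\[
b_1=mc\la\nu\ra-N^2\la\Delta\nu\ra,\qquad b_0=(N^2+1)\kappa\,\bigl(d\la\nu\ra-\la\Delta\nu\ra\bigr).
\]

\begin{definition}[{\cite[Definition~2.1]{LL2}}]
Hamiltonian \emph{harmonic stability} means that $A(u,u)\gtrsim_\lambda\|u\|_{H^2}^2$ whenever $\la u\ra=0$. \emph{Radial stability} means that, in addition, $b_0b_1>0$ for every nonzero $\nu\in\ker A$. Equivalently, $\la\Delta\nu\ra/\la\nu\ra$ lies outside the closed interval with endpoints $mc/N^2$ and~$d$.
\end{definition}

\subsection{Momentum conditions}

We regard $e\in\RR^n$ as a constant field, so that $e^\perp=e\cdot\xh$ and $e^\parallel=\nabla e^\perp$. Let $\Pi$ be the orthogonal projection onto the constant fields for the inner product
\[
(\xi,\eta)=\la2\xi^\perp\eta^\perp+\xi^\parallel\cdot\eta^\parallel\ra .
\]
Thus $T\,\Pi\xi=\la2\xh\xi^\perp+\xi^\parallel\ra$, where $T=I+\la\xh\otimes\xh\ra$. We set $\xi^\fl=\xi-\Pi\xi$. Let $\ker B$ be the set of $\xi\in H^1$ with $B(\xi,\cdot)=0$, and define $\Xi\colon\ker B\to\RR^n$ by
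\[
\Xi(\xi)=a\la2\xh\xi^\perp+\xi^\parallel\ra-\la Y\xi\ra .
\]
The matrix of $\Xi$ in a basis of $\ker B$ is the \emph{structure matrix} of~\cite{LL2}.

\begin{definition}[{\cite[Definitions~2.2 and~2.3]{LL2}}]
Momentum \emph{harmonic stability} means that $B(\xi,\xi)\gtrsim_\lambda\|\xi^\perp\|_{H^1}^2+\|\xi^\parallel\|^2+\|\Sym\nabla\xi^\parallel\|^2$ whenever $\Pi\xi=0$. \emph{Radial stability} means that, in addition, $\Xi$ is invertible.
\end{definition}

\subsection{Main theorem}

The shell conditions are recalled in Definitions~\ref{def:Hshell} and~\ref{def:Mshell}. Below, $\Gamma$ is a common bound for the Korn--Poincar\'e, conformal Korn, Hardy, and moment constants of Proposition~\ref{prop:ineq}. For $n=3$ we also require $\Gamma\ge\CK$, where $\CK$ is the constant in the Korn loss~\eqref{eq:loss}.

\begin{theorem}[Harmonic, radial, and shell stability]\label{thm:main}
There are constants $c_2(n),c_3(n)>0$ such that the following holds for every localization function $\lambda$ and every $p\in(p_n^\flat,n-2)$.
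\begin{itemize}
\item[1a.] If $(n-2-p)\,C_\lambda\le\frac12n^{-5}$, then Hamiltonian harmonic and radial stability hold.
\item[1b.] If $C_\lambda<c_2(n)$, then Hamiltonian shell stability holds.
\item[2.] If $n-2-p<c_3(n)\,\Gamma^{-10}$, then momentum harmonic, radial, and shell stability hold.
\end{itemize}
\end{theorem}

Item 1a is proved in Theorem~\ref{thm:H}, item 1b in Section~\ref{sec:Hshell}, and item 2 in Theorem~\ref{thm:M} and Section~\ref{sec:Mshell}. We make no attempt to optimize the constants.

\begin{remark}
In~\cite{LL2}, item 1b also requires the diameter of $\Lambda$ and a second-order Poincar\'e constant to be small. Our hypothesis is strictly weaker. For example, take $\lambda=\xh_n$ on the hemisphere $\{\xh_n>0\}$. Functions on this weighted domain lift isometrically to the round sphere in $\RR^{n-1}\times\RR^{2P+1}$, with $\xh_n$ the norm of the second component. Hence $C_\lambda^2\le1/(n-1+2P)$, and item 1b applies when $P$ is large.
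\end{remark}

\section{Harmonic and radial stability of the Hamiltonian operator}\label{sec:H}

\subsection{Coercivity and the kernel}

\begin{theorem}\label{thm:H}
Suppose that $(N-p)C_\lambda\le\frac12n^{-5}$. Then Hamiltonian harmonic and radial stability hold. The kernel is spanned by a function $\nu=1+c\phi$ such that
\[
\la\phi\ra=0,\qquad E(\phi,\phi)\le4,\qquad b_0\simeq b_1\simeq c .
\]
\end{theorem}

\begin{proof}
Put $\epsilon=cC_\lambda/2=\kappa(N-p)C_\lambda$, so that $\epsilon Lb\le1/2$. Since $|\nabla^2u|^2\ge(\Delta u)^2/m$, we have $E(u,u)\ge L\|\Delta u\|^2+\|\nabla u\|^2$. If $\la u\ra=0$, then
\[
c|\la u\Delta u\ra|\le cC_\lambda\|\nabla u\|\,\|\Delta u\|\le\epsilon E(u,u),
\qquad\text{so}\qquad A(u,u)\ge(1-\epsilon)E(u,u).
\]
With the Poincar\'e inequality, this gives harmonic stability.

The Lax--Milgram theorem now provides a unique $\phi\in H^2$ with $\la\phi\ra=0$ and
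\begin{equation}\label{eq:phi}
A(\phi,\mu)=\la\Delta\mu\ra
\end{equation}
for all $\mu$ of zero average. Both sides vanish for constant $\mu$, so \eqref{eq:phi} holds for all $\mu\in H^2$. As $A(1,\mu)=-c\la\Delta\mu\ra$, the function $\nu=1+c\phi$ lies in $\ker A$. It spans the kernel, because a kernel element of zero average vanishes by coercivity.

Let $\rho=\la\Delta\phi\ra$. Taking $\mu=\phi$ in \eqref{eq:phi} gives $\rho\ge(1-\epsilon)E(\phi,\phi)\ge(1-\epsilon)L\rho^2$. Therefore $0\le\rho\le1/(L-\epsilon L)$ and $E(\phi,\phi)\le4$. By \eqref{eq:constants}, both $L-1$ and $Lb-1-a$ are positive, and
\begin{align*}
1\ge\frac{b_1}{mc}&=1-(L-1)\rho\ge\frac{1-\epsilon L}{L-\epsilon L}\ge\frac1{2L},\\
b\ge\frac{b_0}{mc}&=b-(Lb-1-a)\rho\ge\frac{1+a-\epsilon Lb}{L-\epsilon L}\ge\frac1{2L}.
\end{align*}
Thus $b_0\simeq b_1\simeq c$, which includes radial stability.
\end{proof}

\subsection{Estimate of the corrector}

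\begin{proposition}\label{prop:phi}
In the setting of Theorem~\ref{thm:H}, one has $\|\phi\|_{H^1}\lesssim C_\lambda$.
\end{proposition}

\begin{proof}
First, $\|\phi\|\le C_\lambda\|\nabla\phi\|\le2C_\lambda$. To bound the gradient, let $\ell=\la\xh\ra\cdot\xh$. The field $\xh-\la\xh\ra$ has normal part $1-\ell$ and tangential part $-\nabla\ell$. The Poincar\'e inequality for the coordinates gives
\[
\|1-\ell\|^2+\|\nabla\ell\|^2=\|\xh-\la\xh\ra\|^2\le mC_\lambda^2 .
\]
From $\nabla^2\ell=-\ell g$ and from \eqref{eq:phi} we have, for every $\mu\in H^2$,
\[
E(\ell,\mu)=-mL\la\ell\Delta\mu\ra+2(1+a)\la\nabla\ell\cdot\nabla\mu\ra,\qquad
E(\phi,\mu)=\la(1+c\phi)\Delta\mu\ra .
\]
For $\mu=\phi+\ell/(mL)$, it follows that
\[
E(\mu,\mu)=\la(1-\ell+c\phi)\Delta\mu\ra+\frac{2(1+a)}{mL}\la\nabla\ell\cdot\nabla\mu\ra\lesssim C_\lambda\,E(\mu,\mu)^{1/2}.
\]
Hence $\|\nabla\mu\|\lesssim C_\lambda$, and $\|\nabla\phi\|\le\|\nabla\mu\|+\|\nabla\ell\|\lesssim C_\lambda$.
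\end{proof}

\section{Harmonic and radial stability of the momentum operator}\label{sec:M}

\subsection{The functional inequalities}

A \emph{rotation} is a tangent field $\omega=\Omega\xh$ with $\Omega$ a skew-symmetric matrix. Constant fields $e$ and rotations $\omega$ satisfy
\begin{equation}\label{eq:rigid}
Se=0,\qquad Ye=0,\qquad S\omega=0,\qquad Y\omega=-\omega .
\end{equation}
The fields $e^\parallel+\omega$ are the conformal Killing fields of the whole sphere. For a tangent field $v$ we set $D(v)=\min_{e,\omega}\|v-e^\parallel-\omega\|_{H^1}$. For a field $Z$ on the cone, polar coordinates give
\begin{equation}\label{eq:polar}
r^2|\Sym\partial Z|^2=|SZ|^2+\tfrac12|\vartheta Z^\parallel+YZ|^2+(\vartheta Z^\perp)^2 .
\end{equation}
A superscript $\circ$ denotes the trace-free part. We use the following case of a theorem valid on all bounded John domains.

\begin{theorem}[{L\'opez-Garc\'ia \cite[Theorem~1.1]{LG}}]\label{thm:LG}
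Let $U\subset\RR^j$, $j\ge3$, be a bounded Lipschitz domain, and let $\|\cdot\|_U$ be the $L^2$ norm for the measure $\operatorname{dist}(x,\partial U)^{2P}dx$. There is a constant $C$ such that every vector field $X$ with $\|X\|_U+\|\partial X\|_U<\infty$ satisfies
\[
\|\partial(X-X_0)\|_U\le C\,\|(\Sym\partial X)^\circ\|_U
\]
for some conformal Killing field $X_0$ of $\RR^j$. Such fields are polynomials of degree at most two.
\end{theorem}

\begin{proposition}\label{prop:ineq}
For every localization function, the embedding $H^1\subset L^2$ is compact, $C_\lambda$ is finite, and there is a constant $\Gamma\ge1$, independent of $p$, such that
\begin{align}
\|\xi\|_{H^1}^2&\le\Gamma^2B_0(\xi,\xi)&&\text{if }\Pi\xi=0,\label{eq:KP}\\
D(v)&\le\Gamma\,\|(\Sym\nabla v)^\circ\|&&\text{if $n\ge4$ or $\Lambda=\Sph^{n-1}$},\label{eq:CK}\\
|\la v\cdot\nabla f\ra|&\le\Gamma\,\|v\|_{H^1}\|f\|,\label{eq:Hardy}\\
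|e|&\le\Gamma\,\|e^\perp\|.\label{eq:moment}
\end{align}
Here $\xi$, the tangent field $v$, and the function $f$ belong to $H^1$, and $e\in\RR^n$.
\end{proposition}

\begin{proof}
\emph{1. Hardy and moment inequalities.} On $\overline\Lambda$ we have $|\Delta\lambda|+1\lesssim_\lambda\lambda+|\nabla\lambda|$. For a smooth function or tangent field $v$, the divergence of $|v|^2\lambda^{2P-1}\nabla\lambda$ integrates to zero. With $\sigma=|\nabla\lambda|/\lambda$, this gives
\[
(2P-1)\|\sigma v\|^2=-\bigl\la\lambda^{-1}\bigl(\nabla\lambda\cdot\nabla|v|^2+|v|^2\Delta\lambda\bigr)\bigr\ra\lesssim_\lambda\|\sigma v\|\,\|v\|_{H^1}+\|v\|^2 .
\]
Hence $\|v/\lambda\|\lesssim_\lambda\|v\|_{H^1}$, and an integration by parts yields \eqref{eq:Hardy}. The same bound, with Rellich's theorem away from $\partial\Lambda$, gives the compact embedding. As $\Lambda$ is connected, $C_\lambda$ is then finite. Inequality \eqref{eq:moment} holds because $\Lambda$ lies in no hyperplane.

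\emph{2. Korn--Poincar\'e inequality.} Apply Theorem~\ref{thm:LG} to $X(x)=\xi(\xh)$ on $U=\{1<r<2,\ \xh\in\Lambda\}$. Since $\int_1^2\operatorname{dist}(r\xh,\partial U)^{2P}dr\simeq_\lambda\lambda(\xh)^{2P}$, formula \eqref{eq:polar} gives $\|\partial(X-X_0)\|_U^2\lesssim_\lambda B_0(\xi,\xi)$. A polynomial with $\vartheta X_0=0$ is constant. By finite dimensionality and $\vartheta X=0$,
\[
\|\partial X_0\|_U\lesssim_\lambda\|\vartheta X_0\|_U=\|\vartheta(X-X_0)\|_U\le2\|\partial(X-X_0)\|_U .
\]
Thus $\|\partial X\|_U^2\lesssim_\lambda B_0(\xi,\xi)$. The Poincar\'e inequality for the Cartesian components of $\xi$ gives $\|\xi-\la\xi\ra\|_{H^1}^2\lesssim_\lambda B_0(\xi,\xi)$. If $\Pi\xi=0$, then $\xi=(I-\Pi)(\xi-\la\xi\ra)$, and \eqref{eq:KP} follows.

\emph{3. Conformal Korn inequality.} On the whole sphere, \eqref{eq:CK} is the standard estimate for an operator with injective symbol on a closed manifold. Otherwise, project stereographically from a point outside $\overline\Lambda$ onto $\RR^{n-1}$, where $n-1\ge3$. The tensor $(\Sym\nabla v)^\circ$ is conformally covariant, $\lambda$ is comparable to the distance to the boundary, and the conformal Killing fields of $\RR^{n-1}$ correspond to the fields $e^\parallel+\omega$. So \eqref{eq:CK} follows from Theorem~\ref{thm:LG}, after adjusting $X_0$ by a constant with the Poincar\'e inequality. None of these constants involves~$p$.
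\end{proof}

\subsection{Coercivity and the kernel}

\begin{theorem}\label{thm:M}
Suppose that $a\Gamma^3\le1/2$. Then momentum harmonic and radial stability hold. The kernel consists of the fields $\xi_e=e+a\psi_e$, $e\in\RR^n$, where $\psi_e$ is linear in $e$, $\Pi\psi_e=0$, and $\|\psi_e\|\le2\Gamma|e|$. The functionals
\[
F_e(Z)=(e,Z)-\la Y\psi_e\cdot Z^\parallel\ra
\]
satisfy $k\cdot\Xi(\xi_e)=aF_e(k)$ for $k\in\RR^n$. Moreover, for every field $Z$ and every rotation $\omega$,
\begin{equation}\label{eq:F}
|F_e(Z)|\le4|e|\,\|Z\|,\qquad F_e(e)\ge\Gamma^{-2}|e|^2,\qquad|F_e(\omega)|\le2a\Gamma|e|\,\|\omega\| .
\end{equation}
\end{theorem}

\begin{proof}
If $\Pi\xi=0$, then \eqref{eq:KP} and $\|Y\xi\|^2\le2B_0(\xi,\xi)$ give $|q(\xi,\xi)|\le2\Gamma B_0(\xi,\xi)$. Hence
\[
B(\xi,\xi)\ge(1-a\Gamma)B_0(\xi,\xi)\ge\tfrac12\Gamma^{-2}\|\xi\|_{H^1}^2,
\]
which proves harmonic stability. By Lax--Milgram, there is a unique $\psi_e\in H^1$ with $\Pi\psi_e=0$ and
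\begin{equation}\label{eq:psi}
B(\psi_e,\eta)=\tfrac12\la e^\parallel\cdot Y\eta\ra
\end{equation}
whenever $\Pi\eta=0$. Both sides vanish for constant $\eta$, so \eqref{eq:psi} holds for all $\eta\in H^1$. By \eqref{eq:rigid}, it says that $\xi_e\in\ker B$. Coercivity shows that $\Pi$ is injective on $\ker B$, so these fields exhaust the kernel. The formula for $\Xi(\xi_e)$ follows from $Y\xi_e=aY\psi_e$ and $(\xi_e,k)=(e,k)$.

Taking $\eta=\psi_e$ in \eqref{eq:psi} gives $(1-a\Gamma)B_0(\psi_e,\psi_e)\le\frac12\|e^\parallel\|\,\|Y\psi_e\|$. Therefore
\[
\|Y\psi_e\|\le\frac{\|e^\parallel\|}{1-a\Gamma}\le(1+2a\Gamma)\|e^\parallel\|\le2|e|,\qquad B_0(\psi_e,\psi_e)\le2|e|^2 .
\]
This gives $\|\psi_e\|\le2\Gamma|e|$ and the first bound in \eqref{eq:F}. With \eqref{eq:moment}, it also gives
\[
F_e(e)\ge2\|e^\perp\|^2-2a\Gamma\|e^\parallel\|^2\ge2(\Gamma^{-2}-a\Gamma)|e|^2\ge\Gamma^{-2}|e|^2 .
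\]
In particular $\Xi$ is injective, hence invertible. Finally, for $\eta=\omega$, equation \eqref{eq:psi} reads
\[
-\la Y\psi_e\cdot\omega\ra+a\la\psi_e^\parallel\cdot\omega\ra=-(e,\omega).
\]
That is, $F_e(\omega)=-a\la\psi_e^\parallel\cdot\omega\ra$, and the last bound follows.
\end{proof}

\shortpart{Part II. The shell estimates on the cone}

\section{Shell stability of the Hamiltonian operator}\label{sec:Hshell}

\subsection{The shell condition}

For a function $u$ on the cone, put
\[
\Theta=\vartheta(\vartheta+a),\qquad w=(\vartheta+a)u,\qquad z=\vartheta w=\Theta u,\qquad y=\vartheta z .
\]
The Hamiltonian operator on the cone is $\cH u=\varrho^{-1}(\partial_i\partial_j+N\delta_{ij}\partial_l\partial_l)(\varrho\,\partial_i\partial_ju)$, with $\varrho=\lambda^{2P}r^{n-2p}$. We work with its polar form \cite[Section~5.2]{LL2}, which we take as the definition:
\begin{equation}\label{eq:Hweak}
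\la\mu\,r^4\cH u\ra=m\la\mu\,(\Theta-b)z\ra-G(z,\mu)+\kappa\la w\Delta\mu-\mu\Delta w\ra+A(u,\mu).
\end{equation}
Here $G(u,v)=\la2\nabla u\cdot\nabla v-Nu\Delta v-Nv\Delta u\ra$. Given parameters $s,t>0$ (denoted $\varpi_1,\varpi_2$ in~\cite{LL2}), consider the symmetric form
\[
Q(u,v)=m\la(\Theta-s)u\;(\Theta-s)v\ra+E(u,v)+sG(u,v)-c\la u\Delta v+v\Delta u\ra+t\la uv\ra .
\]
For $\beta\in\{a,2a\}$, the shell, radial integration, and dissipation functionals of \cite[Sections~6 and~8]{LL2} are given by
\begin{align*}
m\Phi^\cH&=\tfrac12Q(u,u),\qquad\qquad
m\Upsilon^\cH=\la-(2Nz+\kappa w)\Delta w+maz^2-2mswz\ra,\\
\Psi_\beta^\cH&=(\vartheta+a)(\vartheta+2a)\Phi^\cH-\tfrac1m\la(z-su)\,r^4\cH u\ra-(\vartheta+\beta)\Upsilon^\cH .
\end{align*}

Assume radial stability, and let $\nu$ span $\ker A$. The fluctuation operator is
\[
K^\cH=\bigl\la m\tilde\nu\,(\Theta-b)\tilde w-2\nabla\tilde\nu\cdot\nabla w+N(\tilde\nu\Delta w+\tilde w\Delta\tilde\nu)+\kappa(\tilde u\Delta\tilde\nu-\tilde\nu\Delta u)\bigr\ra .
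\]
Define $\beta_-<0<a<\beta_+$ and $c_\pm$ by
\[
\beta_-+\beta_+=a,\qquad\beta_-\beta_+=-\frac{b_0}{b_1},\qquad c_\pm=\frac{N\beta_\pm+\kappa}{b_1(\beta_+-\beta_-)} .
\]
The radial Hardy constant $\crad$ is the larger of the two numbers
\begin{gather*}
\frac{4c_-^2}{(a-\beta_-)^2}+\frac{2c_+^2}{(\beta_+-a)^2}+\frac{2c_+^2}{(2\beta_+-a)(\beta_+-a)},\\
\frac{16c_+^2}{(2\beta_+-a)^2}+\frac{8c_-^2}{(a-2\beta_-)^2}+\frac{2c_-^2}{(a-2\beta_-)(a-\beta_-)} .
\end{gather*}
The product $\crad(K^\cH)^2$ does not depend on the normalization of $\nu$. Finally, put $\|u\|_\cH^2=\|\vartheta^2u\|^2+\|\vartheta u\|_{H^1}^2+\|u\|_{H^2}^2$, and note that
\[
\cN^2:=\|y\|^2+\|z\|_{H^1}^2+\|w\|_{H^2}^2+\|u\|_{H^2}^2\simeq\|\vartheta u\|_\cH^2+\|u\|_\cH^2 .
\]

\begin{definition}[{\cite[Definition~6.3]{LL2}}]\label{def:Hshell}
Hamiltonian \emph{shell stability} means that harmonic and radial stability hold and that, for some $s,t,\gamma>0$, all $u$, and both values of $\beta$,
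\[
0\le\Phi^\cH\lesssim_\lambda\|u\|_\cH^2,\qquad|\Psi_\beta^\cH|\lesssim_\lambda\cN^2,\qquad
\Psi_\beta^\cH+\gamma\bigl(\la u\ra^2-\crad(K^\cH)^2\bigr)\gtrsim_\lambda\cN^2 .
\]
\end{definition}

\subsection{Semi-coercivity of the dissipation}

Any symmetric bilinear expression $Q$ with coefficients independent of $r$ satisfies $(\vartheta+2a)Q(u,u)=2Q(u,w)$. Applying $\vartheta+a$, we obtain the product rule
\begin{equation}\label{eq:product}
\tfrac12(\vartheta+a)(\vartheta+2a)Q(u,u)=Q(w,w)+Q(u,\vartheta w).
\end{equation}

\begin{proposition}\label{prop:Garding}
There are $s,t,C_1>0$, depending only on $n$, such that
\[
0\le\Phi^\cH\lesssim\|u\|_\cH^2,\qquad|\Psi_\beta^\cH|\lesssim\cN^2,\qquad m\Psi_\beta^\cH\ge\tfrac14\cN^2-C_1\|u\|^2 .
\]
\end{proposition}

\begin{proof}
Let $\mu=z-su=(\Theta-s)u$. By \eqref{eq:product}, $m\Psi_\beta^\cH$ is the sum of the following three expressions. In the second we use \eqref{eq:Hweak}, together with $A(u,z)-A(u,\mu)=sA(u,u)$ and $sG(u,z)+G(z,\mu)=G(z,z)$:
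\begin{align*}
Q(w,w)&=m\|y+az-sw\|^2+E(w,w)+sG(w,w)-2c\la w\Delta w\ra+t\|w\|^2,\\
Q(u,z)-\la\mu\,r^4\cH u\ra&=m(b-s)\la\mu z\ra+G(z,z)+sA(u,u)\\
&\quad+\la tuz-cz\Delta u\ra+\kappa\la\mu\Delta w-w\Delta\mu\ra,\\
-m(\vartheta+\beta)\Upsilon^\cH&=\la(2Ny+\kappa z)\Delta w+(2Nz+\kappa w)\Delta z-2mazy+2ms(z^2+wy)\ra\\
&\quad+\beta\la(2Nz+\kappa w)\Delta w-maz^2+2mswz\ra .
\end{align*}
The terms in $z\Delta z$, $w\Delta z$, $zy$, and $wy$ cancel. Since $m=N+1$, what remains is
\begin{equation}\label{eq:PsiH}
\begin{aligned}
m\Psi_\beta^\cH&=\|y\|^2+N\|y+\Delta w\|^2+\|\nabla^2w\|^2+2\|\nabla z\|^2+2(1+a+s)\|\nabla w\|^2\\
&\quad+sE(u,u)+ms\|z\|^2+(t+ms^2)\|w\|^2+\la zf_1+wf_2+uf_3\ra,
\end{aligned}
\end{equation}
where
\begin{align*}
f_1&=2(\kappa+N\beta)\Delta w-c\Delta u+m(b+a^2-a\beta)z,\\
f_2&=(\beta\kappa-2c-2Ns)\Delta w+s\kappa\Delta u+2ms(\beta-a)z,\\
f_3&=\bigl(t+ms(s-b)\bigr)z-s\kappa\Delta w-sc\Delta u .
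\end{align*}

Let $s\ge1$. The terms of \eqref{eq:PsiH} other than the last add up to at least $\cN^2-\|u\|^2+s\|z\|^2+t\|w\|^2$. For some $C_0=C_0(n)\ge1$,
\[
\|f_1\|\le C_0\cN,\qquad\|f_2\|\le C_0s\,\cN,\qquad\|f_3\|\le C_0(t+s^2)\cN .
\]
Three uses of Young's inequality give
\[
m\Psi_\beta^\cH\ge\tfrac14\cN^2+(s-C_0^2)\|z\|^2+(t-C_0^2s^2)\|w\|^2-\bigl(1+C_0^2(t+s^2)^2\bigr)\|u\|^2 .
\]
Choose $s=C_0^2$, and then $t\ge C_0^2s^2$ so large that $Nt\ge(c+Ns)^2$ for all $p$. The last condition makes $N(\Delta u)^2-2(c+Ns)u\Delta u+tu^2$ non-negative, so $\Phi^\cH\ge0$. The two upper bounds are read off from the definition of $Q$ and from \eqref{eq:PsiH}.
\end{proof}

\subsection{Proof of item 1b}

Take $c_2(n)$ small enough for Theorem~\ref{thm:H} to apply, and let $\nu=1+c\phi$. The number $\tau=-\beta_-=\beta_+-a$ solves $\tau(\tau+a)=b_0/b_1\simeq1$, so $\tau\simeq1$. Apart from $b_1$, every factor in the denominators of $c_\pm$ and $\crad$ is at least $\tau$. Hence $\crad\lesssim b_1^{-2}\lesssim c^{-2}$.

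Next, $\tilde\nu=c\phi$, $\|\Delta\phi\|\le2$, and $\|\tilde u\|+\|\tilde w\|\lesssim C_\lambda\cN$. By Proposition~\ref{prop:phi},
\[
|K^\cH|\lesssim c\,\bigl(\|\phi\|_{H^1}+C_\lambda\|\Delta\phi\|\bigr)\cN\lesssim c\,C_\lambda\,\cN,
\qquad\text{so}\qquad\crad(K^\cH)^2\lesssim C_\lambda^2\cN^2 .
\]
Also $\|u\|^2\le\la u\ra^2+C_\lambda^2\cN^2$. With $\gamma=C_1/m$, Proposition~\ref{prop:Garding} gives
\[
m\Psi_\beta^\cH+m\gamma\bigl(\la u\ra^2-\crad(K^\cH)^2\bigr)\ge\bigl(\tfrac14-C(n)\,C_\lambda^2\bigr)\cN^2 .
\]
The right-hand side is at least $\frac18\cN^2$ if $c_2(n)$ is small.\qed

\section{Shell stability of the momentum operator}\label{sec:Mshell}

\subsection{The shell condition}

For a field $Z$ on the cone, put $W=(\vartheta+a)Z$. The momentum operator on the cone is $\cM Z=-r^2\varrho^{-1}\partial\cdot(r^{-2}\varrho\Sym\partial Z)$. Again we take its polar form \cite[Section~5.2]{LL2} as the definition:
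\begin{equation}\label{eq:Mweak}
2\la\eta\cdot r^2\cM Z\ra=-(\vartheta W,\eta)+q(\eta,W)-q(W,\eta)+2B(Z,\eta).
\end{equation}
For $\beta\in\{a,2a\}$, the functionals of \cite[Sections~7 and~9]{LL2} are $\Phi^\cM=\frac12(Z,Z)$, $\Upsilon^\cM=q(Z,Z)$, and
\[
\Psi_\beta^\cM=(\vartheta+a)(\vartheta+2a)\Phi^\cM+2\la Z\cdot r^2\cM Z\ra-(\vartheta+\beta)\Upsilon^\cM .
\]
We insert \eqref{eq:product}, \eqref{eq:Mweak}, and $\vartheta q(Z,Z)=q(W,Z)+q(Z,W)-2aq(Z,Z)$, and find
\begin{equation}\label{eq:PsiM}
\Psi_\beta^\cM=R_0^2+(3a-\beta)\,q(Z,Z),\qquad R_0^2:=2\|W^\perp\|^2+\|W^\parallel+YZ\|^2+2\|SZ\|^2 .
\end{equation}

Assume radial stability. The fluctuation operator of $\xi\in\ker B$ is
\[
K_\xi^\cM=\la\nabla\xi^{\fl\perp}\cdot Z^{\fl\parallel}-\xi^{\fl\parallel}\cdot\nabla Z^{\fl\perp}\ra-(\vartheta+a)(\xi^\fl,Z^\fl).
\]
Let $\Xi^{-1}K^\cM$ be the unique vector $k\in\RR^n$ with $k\cdot\Xi(\xi)=K_\xi^\cM$ for all $\xi\in\ker B$, and set
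\[
\cP=\la2\xh Z^\perp+Z^\parallel\ra-T\,\Xi^{-1}K^\cM .
\]
For $n=3$, the \emph{Korn loss} is
\begin{equation}\label{eq:loss}
\mathfrak K=\|r\Sym\partial Z\|^2-\CK^{-2}D(Z^\parallel)^2 .
\end{equation}
In~\cite{LL2} the constant $\CK>0$ is chosen so that $\mathfrak K$ has a non-negative radial integral. Our proof works for any value. For $n\ge4$ we set $\mathfrak K=0$.

\begin{definition}[{\cite[Definition~7.1]{LL2}, with the sign of $\mathfrak K$ corrected}]\label{def:Mshell}
Momentum \emph{shell stability} means that harmonic and radial stability hold and that, for some $\gamma,\gamma'>0$, all $Z$, and both values of $\beta$, one has $0\le\Phi^\cM\lesssim_\lambda\|Z\|^2$, $|\Psi_\beta^\cM|\lesssim_\lambda\|\vartheta Z\|^2+\|Z\|_{H^1}^2$, and
\begin{equation}\label{eq:Mshell}
\Psi_\beta^\cM+\gamma|\cP|^2-\gamma'\mathfrak K\gtrsim_\lambda\|\vartheta Z^\perp\|^2+\|\vartheta Z^\parallel+\nabla Z^\perp\|^2+\|Z^\perp\|^2+\|Z^\parallel\|_{H^1}^2 .
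\end{equation}
\end{definition}

\subsection{Approximation by a rotation}

Put $\|Z\|_*^2=\|Z^\perp\|^2+\|Z^\parallel\|_{H^1}^2$ and $R^2=R_0^2+\Gamma^{-2}D(Z^\parallel)^2$.

\begin{lemma}\label{lem:rotation}
Suppose that $a\Gamma^3\le1/2$. For every $Z$ and every shell, there is a rotation $\omega$ with
\[
\|Z-\omega\|_*\lesssim\Gamma^3\bigl(R+|\cP|+a\|\omega\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $k^\parallel+\omega$ achieve the minimum in $D(Z^\parallel)$, and write $Z=k+\omega+Z'$. By \eqref{eq:rigid}, $\dv Z'^\parallel+mZ'^\perp=\operatorname{tr}SZ$. Hence $\|Z'\|_*\lesssim\Gamma R$, and it remains to bound $|k|$.

We have $\xi_e^\fl=a\psi_e$, $YZ^\fl=YZ$, and $(\psi_e,Z^\fl)=(\psi_e,Z)$. Adding and subtracting $\la\psi_e^\parallel\cdot Z^{\fl\parallel}\ra$ in the fluctuation operator gives
\[
F_e(\Xi^{-1}K^\cM)=a^{-1}K_{\xi_e}^\cM=\la Y\psi_e\cdot Z^{\fl\parallel}\ra-\la\psi_e^\parallel\cdot YZ\ra-(\psi_e,W).
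\]
The first term on the right is $-F_e(Z^\fl)$, because $(e,Z^\fl)=0$. The vector $h=T^{-1}\cP=\Pi Z-\Xi^{-1}K^\cM$ therefore satisfies the identity
\[
F_e(Z-h)=-\la\psi_e^\parallel\cdot(W^\parallel+YZ)+2\psi_e^\perp W^\perp\ra .
\]
It follows that $|F_e(Z-h)|\lesssim\Gamma|e|R$. Also $|h|\le|\cP|$, since $T\ge I$. Taking $e=k$ and using \eqref{eq:F}, we obtain
\[
\Gamma^{-2}|k|^2\le F_k(k)=F_k(Z-h)+F_k(h)-F_k(\omega)-F_k(Z')\lesssim\Gamma|k|\bigl(R+|\cP|+a\|\omega\|\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of item 2}

Take $c_3(n)\le1/4$, so that Theorem~\ref{thm:M} and Lemma~\ref{lem:rotation} apply. The bounds on $\Phi^\cM$ and $|\Psi_\beta^\cM|$ are clear from \eqref{eq:PsiM}. We prove \eqref{eq:Mshell} with $\gamma=1$ and $\gamma'=1/4$.

If $n\ge4$, then \eqref{eq:CK} gives $\Gamma^{-2}D(Z^\parallel)^2\le\|SZ\|^2\le R_0^2$. If $n=3$, then \eqref{eq:polar} and $\Gamma\ge\CK$ give $\mathfrak K\le2R_0^2+2a^2\|Z\|^2-\Gamma^{-2}D(Z^\parallel)^2$. In both cases,
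\begin{equation}\label{eq:R}
R_0^2-\tfrac14\mathfrak K\ge\tfrac14R^2-a^2\|Z\|^2 .
\end{equation}

Let $\omega=\Omega\xh$ be given by Lemma~\ref{lem:rotation}. Applying \eqref{eq:moment} to the rows of $\Omega$, we get $\|\omega\|_*\lesssim\Gamma\|\omega\|$. By \eqref{eq:Hardy}, $|q(\xi,\eta)|\le2\Gamma\|\xi\|_*\|\eta\|_*$, and by \eqref{eq:rigid}, $q(\omega,\omega)=\|\omega\|^2$. Expanding $q$ around $\omega$ and using Young's inequality gives
\[
q(Z,Z)\ge\tfrac12\|\omega\|^2-C(n)\,\Gamma^4\|Z-\omega\|_*^2 .
\]
We combine this with \eqref{eq:PsiM}, \eqref{eq:R}, the bounds $a\le3a-\beta\le2a$ and $\|Z\|^2\le2\|\omega\|^2+2\|Z-\omega\|_*^2$, and Lemma~\ref{lem:rotation}:
\begin{align*}
\Psi_\beta^\cM+|\cP|^2-\tfrac14\mathfrak K
&\ge\tfrac14R^2+|\cP|^2+\bigl(\tfrac a2-2a^2\bigr)\|\omega\|^2-C(n)\,a\Gamma^{10}\bigl(R^2+|\cP|^2+a^2\|\omega\|^2\bigr)\\
&\ge\tfrac18\bigl(R^2+|\cP|^2+a\|\omega\|^2\bigr).
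\end{align*}
The second line holds if $c_3(n)$ is small, since $a\Gamma^{10}<2c_3(n)$. By Lemma~\ref{lem:rotation}, the last expression controls $\|Z\|_*^2$. It then controls the remaining terms of \eqref{eq:Mshell}, because
\[
\vartheta Z^\perp=W^\perp-aZ^\perp,\qquad\vartheta Z^\parallel+\nabla Z^\perp=(W^\parallel+YZ)+(1-a)Z^\parallel .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{The sign of the Korn loss in dimension three}\label{app:sign}

This appendix is not used in the proof. In \cite[Definition~7.1]{LL2}, inequality \eqref{eq:Mshell} is printed with $+\gamma'\mathfrak K$. Since the radial integral of $\mathfrak K$ is non-negative, it is the minus sign that allows one to discard this term after integration. For $\Lambda=\Sph^2$ the sign does not matter. There \eqref{eq:CK} holds, so our proof needs no loss term, and a small multiple of $\mathfrak K$ of either sign is absorbed by the right-hand side. For every other domain, the plus sign cannot be kept.

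\begin{proposition}
Let $n=3$, $\partial\Lambda\ne\emptyset$, and $a\CK\le1$, and assume momentum radial stability. Then \eqref{eq:Mshell} with $+\gamma'\mathfrak K$ in place of $-\gamma'\mathfrak K$ fails for all $\gamma,\gamma'\ge0$.
\end{proposition}

\begin{proof}
The conformal Killing fields defined near $\overline\Lambda$ are holomorphic in a stereographic coordinate. They form an infinite-dimensional space, invariant under the rotation $J$ by a right angle. For such a field $v$, choose $Z_v$ so that, on a given shell,
\[
Z_v^\parallel=v,\qquad Z_v^\perp=-\tfrac12\dv v,\qquad W^\perp=0,\qquad W^\parallel=-YZ_v .
\]
Then $R_0=0$. On a $J$-invariant subspace $V$ of finite codimension, we also have $\cP=0$ and $D(v)=\|v\|_{H^1}$. On $V$, formula \eqref{eq:polar} gives $\mathfrak K\le(a^2-\CK^{-2})\|v\|_{H^1}^2\le0$. By \eqref{eq:PsiM}, the inequality with the plus sign would imply
\[
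\|v\|_{H^1}^2\lesssim_\lambda q(Z_v,Z_v)=\|v\|^2+\tfrac12\la v\cdot\nabla\dv v\ra,\qquad v\in V .
\]
A conformal Killing field on the unit two-sphere satisfies $\nabla^*\nabla v=v$. The Weitzenb\"ock formula then gives $\nabla\dv v-J\nabla\dv(Jv)=-2v$. Adding the above inequalities for $v$ and $Jv$, we obtain $\|v\|_{H^1}^2\lesssim_\lambda\|v\|^2$ on the infinite-dimensional space $V$. This contradicts the compact embedding of Proposition~\ref{prop:ineq}.
\end{proof}

\end{document}
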